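# Quantum geometric tensor of thermal states in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum geometric tensor (QGT) of a thermal state approaches that of the ground state when the temperature goes to zero at fixed system size. This limit requires the ground state to carry nearly all the Boltzmann weight, which fails in a macroscopic sample. We prove a correspondence in which the thermodynamic limit is taken first. It holds in every gapped phase of lattice spins or fermions that is stable under weak local perturbations, in any dimension and with degenerate ground states allowed. Per site, the Bures metric and the mean Uhlmann curvature converge to the Fubini-Study metric and the Berry curvature, in the mean along any smooth curve or surface of parameters. The error is bounded by the thermal energy divided by the temperature, plus a Boltzmann factor of the gap, and this order is optimal. As a consequence, the Uhlmann number of a stable interacting insulator tends to its many-body Chern number per ground state. Examples show that a gap alone is insufficient and that the bound has no pointwise version in general. For weakly interacting fermions, we also prove pointwise convergence.

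## I. Introduction

The way a quantum state changes with its parameters is encoded in the quantum geometric tensor (QGT) [1]. For a ground state, its real part is the Fubini-Study metric, which detects phase transitions and measures localization. Its imaginary part is the Berry curvature, which determines quantized responses. Real samples are never at zero temperature, so one needs to know whether this geometry survives in a thermal state.

Hou, Zhou, Wang, Guo, and Chien [2] constructed a QGT of mixed states on the Uhlmann bundle [3]. They showed that its real part, the Bures metric, tends to the Fubini-Study metric as $T\to0$ for a fixed finite system without degeneracy. They found no correspondence for the imaginary part. A tensor with a nonzero imaginary part, the mean Uhlmann curvature, is studied in Refs. [4,5], and the bundle has since been extended to lower ranks [6]. Other zero-temperature limits at fixed size appear in Refs. [7–9]. The recent analysis of Ref. [10] finds an error $O(\beta^2e^{-\beta\Delta})$ for a gap $\Delta$ and $\beta=1/T$. Its constant depends on the system, and estimates uniform in the volume are explicitly left open.

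The restriction to fixed size matters. For $N$ independent spins, the ground state has weight $(1+e^{-\beta\Delta})^{-N}$, which is close to one only if $T\lesssim\Delta/\ln N$. The physical order of limits, with $N\to\infty$ first, has been worked out for solvable models [7,11,12]. Rigorous low-temperature results for interacting systems concern response functions or thermal phases near a solvable point [13–15]. To our knowledge, the correspondence has not been established for general interacting phases. The main obstacle is that transitions between nearly degenerate excited states enter the QGT with the large weight $\beta^2/4$.

We overcome this by splitting the QGT at the gap. The part above the gap is the expectation value of a sum of quasi-local operators. The part below the gap is positive and is controlled by a total derivative in the parameters. The argument needs no cluster expansion and no decay of thermal correlations. We borrow the energy filters of Hastings and Wen [16] and the spectral form of the QGT [5,20]. The comparison with a static susceptibility is in the spirit of Ref. [21]. Relative bounds between operators are the standard tool for proving that a gap is stable [17–19], and we run that reasoning backwards.

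There are four main results.

1. For any gapped lattice system, we bound the difference between the thermal and ground-state QGTs with constants independent of the volume (Theorem 1).
2. In every stable phase, both parts of the QGT per site converge in the mean when the thermodynamic limit is taken first (Theorem 2).
3. The Uhlmann number tends to the many-body Chern number per ground state, which may be fractional.
4. The order of the error is optimal, stability cannot simply be dropped, and the average over parameters cannot be removed from the bound.

Section II reviews the QGT. Section III derives the general inequality, and Sec. IV proves the correspondence. Section V contains examples and implications, and Sec. VI concludes. Technical estimates are collected in the Appendices.

## II. QGT of pure and mixed states (Review)

### A. Definition

Let $\rho(R)$ depend on $R=(R^1,\dots,R^k)$, and let the Hermitian operators $G_\mu$ solve $\partial_\mu\rho=G_\mu\rho+\rho G_\mu$. Under Uhlmann parallel transport, a purification $W$ of $\rho=WW^\dagger$ moves along $G_\mu W$. The QGT is the Gram matrix of these vectors [4,5],

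$$Q_{\mu\nu}=\mathrm{Tr}(\rho\,G_\mu G_\nu).\tag{1}$$

It is gauge invariant and positive semidefinite. Its real part is the Bures metric, and its imaginary part is the mean Uhlmann curvature up to a conventional factor. For a pure state it is the usual QGT.

Equation (1) is compatible with the vanishing of the Uhlmann form in Ref. [2]. That form is proportional to $\mathrm d\,\mathrm{Tr}(W^\dagger\mathrm dW-W^\dagger W\mathcal A)$, where $\mathcal A$ is the connection. It also vanishes for a pure state, where $W=|\psi\rangle$ and $\mathcal A=\langle\psi|\mathrm d\psi\rangle$. The quantity to compare with the Berry curvature is therefore $\mathrm{Im}\,Q$.

### B. Thermal states and ground states

Let $H(R)$ have eigenvalues $E_1\le E_2\le\cdots$ and Gibbs weights $p_i$, and let $\langle\cdot\rangle$ be the thermal average. We write

$$V_\mu=\partial_\mu H,\quad \hat V_\mu=V_\mu-\langle V_\mu\rangle,\quad \omega_{ij}=E_j-E_i,\quad t(\omega)=\tanh\frac{\beta\omega}{2}.$$

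Repeated indices are not summed, and quotients at $\omega=0$ are defined by continuity. Differentiating the Gibbs state gives $(\partial_\mu\rho)_{ij}=-(p_i-p_j)(\hat V_\mu)_{ij}/\omega_{ij}$. Since $p_i-p_j=(p_i+p_j)\,t(\omega_{ij})$, the thermal QGT is

$$Q^{\rm th}_{\mu\nu}=\sum_{ij}p_i\,\frac{t(\omega_{ij})^2}{\omega_{ij}^2}\,(\hat V_\mu)_{ij}(\hat V_\nu)_{ji}.\tag{2}$$

Suppose the lowest $q$ levels are separated from the others, and let $P$ project onto them. We call $P/q$ the ground state and denote its averages by $\langle\cdot\rangle_{\rm gs}$. Here $G_\mu=\partial_\mu P$, so

$$Q^{\rm gs}=\sum_{a\le q<n}Z^{an},\qquad Z^{an}_{\mu\nu}=\frac{(V_\mu)_{an}(V_\nu)_{na}}{q\,\omega_{an}^2}.\tag{3}$$

For $q=1$ this is the pure-state QGT. For $q>1$ it is the normalized trace of the non-Abelian QGT.

We will also use the free energy $F=-\beta^{-1}\ln\mathrm{Tr}\,e^{-\beta H}$, the mean ground-state energy $\bar E=\langle H\rangle_{\rm gs}$, and their difference $\Gamma=\bar E-F$.

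## III. QGT of gapped lattice systems

### A. Setting

Consider the lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with a fixed finite number of spin states or fermion modes per site. For fermions, all operators are even. Let $B(x,r)$ be the cube of radius $r$ around $x$. For $R\in[0,1]^k$, we take

$$H(R)=\sum_{x\in\Lambda}h_x(R).$$

Each $h_x$ is supported in $B(x,r_0)$ and is twice continuously differentiable. Its norm and the norms of its first two derivatives are at most $J$. Translation invariance is not assumed. Any smooth curve or surface patch in a larger parameter space gives such a family.

The family is *gapped* if $E_{q+1}-E_q\ge\Delta$ for all $R$. The numbers $r_0$, $J$, and $\Delta>0$ are independent of $L$, while $q$ may depend on $L$.

For $0<\theta<1$, let $\|A\|_\theta$ be the smallest $M$ for which

$$A=\sum_{x\in\Lambda}\sum_{r=0}^{L}A_{x,r},\qquad \|A_{x,r}\|\le Me^{-r^\theta},$$

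with $A_{x,r}$ supported in $B(x,r)$. This norm measures the strength per site of an extensive operator. We fix $\alpha\in(0,1)$ and compare the two states by

$$D(R,\beta)=\sup_{\|A\|_\alpha\le1}\big|\langle A\rangle-\langle A\rangle_{\rm gs}\big|.\tag{4}$$

The ratio $D/|\Lambda|$ can be small even when the states are nearly orthogonal. The quantity to be bounded is the mean error per site,

$$\eta(\beta,L)=\frac1{|\Lambda|}\int_{[0,1]^k}\big\|Q^{\rm th}-Q^{\rm gs}\big\|_1\,\mathrm d^kR,\tag{5}$$

where $\|\cdot\|_1$ is the trace norm of a $k\times k$ matrix. Positive constants $C,c$ may change from line to line. They never depend on $L$, $\beta$, $R$, or $q$.

**Theorem 1.** *Let the family be gapped and $\beta\Delta\ge1$. There is a positive semidefinite tensor $Q^<$ such that, at every $R$,*

$$\big\|Q^{\rm th}-Q^{\rm gs}-Q^<\big\|_1\le C\big(D+|\Lambda|e^{-\beta\Delta}\big),\tag{6}$$

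$$\frac{\partial_\mu^2\Gamma-CD}{5\Delta}\le Q^<_{\mu\mu}\le\frac\beta4\big(\partial_\mu^2\Gamma+CD\big).\tag{7}$$

*Moreover,*

$$\eta\le C\Big(\frac{\beta\max_RD}{|\Lambda|}+e^{-\beta\Delta}\Big).\tag{8}$$

The proof occupies the rest of this section.

### B. Splitting at the gap

Choose an even cutoff $\ell$ with $0\le\ell\le1$, such that $\ell(\omega)=1$ for $|\omega|\le\Delta/2$ and $\ell(\omega)=0$ for $|\omega|\ge\Delta$. Its smoothness is specified in Appendix A. Inserting $\ell(\omega_{ij})$ and $1-\ell(\omega_{ij})$ in Eq. (2) gives

$$Q^{\rm th}=Q^<+Q^>,$$

and both tensors are positive semidefinite.

For a function $u$, define the filtered operator $A^u$ by $(A^u)_{ji}=u(E_j-E_i)A_{ji}$. Any state $\varrho$ that is diagonal in the energy basis satisfies

$$\mathrm{Tr}\big(\varrho\,[B,A^u]\big)=\sum_{ij}(\varrho_i-\varrho_j)\,u(\omega_{ij})\,B_{ij}A_{ji}.\tag{9}$$

We need the filters

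$$f=(1-\ell)\frac{t+t^2}{2\omega^2},\qquad w=\frac{1-\ell}{\omega^2},$$

and the operators

$$X_{\mu\nu}=[V_\mu,V_\nu^f],\qquad Y_\mu=\big[V_\mu,[H,V_\mu^w]\big].$$

A product of extensive operators contains terms at distant sites, but those terms cancel in a commutator. Appendix A turns this into the estimate

$$\|X_{\mu\nu}\|_\alpha+\|Y_\mu\|_\alpha+\|V_\mu\|_\alpha+\|\partial_\mu^2H\|_\alpha\le C,\tag{10}$$

which is uniform in $L$ and in $\beta\ge1/\Delta$.

### C. Transitions above the cutoff

For $\omega_{ij}\neq0$, the relation $p_j=p_ie^{-\beta\omega_{ij}}$ gives $p_it^2=(p_i-p_j)(t+t^2)/2$. By Eq. (9),

$$Q^>_{\mu\nu}=\langle X_{\mu\nu}\rangle .$$

By Eqs. (4) and (10), this differs from $\langle X_{\mu\nu}\rangle_{\rm gs}$ by at most $CD$.

In the ground state, only pairs of levels on opposite sides of the gap contribute to Eq. (9), and $\ell$ vanishes on those pairs. With $t=t(\omega_{an})$, we find

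$$\langle X\rangle_{\rm gs}=\sum_{a\le q<n}\Big(\frac{t+t^2}2\,Z^{an}+\frac{t-t^2}2\,\overline{Z^{an}}\Big),\qquad
\langle Y_\mu\rangle_{\rm gs}=2\sum_{a\le q<n}\omega_{an}Z^{an}_{\mu\mu}.\tag{11}$$

Each $Z^{an}$ is positive semidefinite, and $0<t<1$. Comparing with Eq. (3) therefore gives

$$\big\|\langle X\rangle_{\rm gs}-Q^{\rm gs}\big\|_1\le\sum_{a\le q<n}(1-t^2)\,\mathrm{tr}\,Z^{an}\le4e^{-\beta\Delta}\,\mathrm{tr}\,Q^{\rm gs}.$$

Equations (10) and (11) also give $2\Delta Q^{\rm gs}_{\mu\mu}\le\langle Y_\mu\rangle_{\rm gs}\le C|\Lambda|$. This proves Eq. (6).

### D. Transitions below the cutoff

Introduce the low-frequency part of the static susceptibility,

$$\chi^<_\mu=\sum_{ij}\ell(\omega_{ij})\,\frac{p_i-p_j}{\omega_{ij}}\,\big|(\hat V_\mu)_{ij}\big|^2.$$

Every term is nonnegative. Symmetrizing in $i$ and $j$ shows that $Q^<_{\mu\mu}$ is the same sum with an extra factor $t(\omega_{ij})/2\omega_{ij}$. On the support of $\ell$, this factor lies between $\tanh(\beta\Delta/2)/2\Delta$ and $\beta/4$. Hence

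$$\frac{\chi_\mu^<}{5\Delta}\le Q^<_{\mu\mu}\le\frac\beta4\chi^<_\mu.\tag{12}$$

Next we differentiate $\partial_\mu F=\langle V_\mu\rangle$ and $\partial_\mu\bar E=\langle V_\mu\rangle_{\rm gs}$. By Eq. (9), the part of the thermal susceptibility weighted with $1-\ell$ equals $\langle Y_\mu\rangle$. By Eq. (11), the full ground-state susceptibility equals $\langle Y_\mu\rangle_{\rm gs}$. Thus

$$\partial_\mu^2F=\langle\partial_\mu^2H-Y_\mu\rangle-\chi_\mu^<,\qquad
\partial_\mu^2\bar E=\langle\partial_\mu^2H-Y_\mu\rangle_{\rm gs}.$$

The same operator appears in both formulas. Subtracting them gives the exact relation

$$\chi^<_\mu=\partial_\mu^2\Gamma+\langle\partial_\mu^2H-Y_\mu\rangle-\langle\partial_\mu^2H-Y_\mu\rangle_{\rm gs}.\tag{13}$$

The two averages differ by at most $CD$, so Eq. (12) implies Eq. (7).

Finally,

$$\int_0^1\partial_\mu^2\Gamma\,\mathrm dR^\mu=\Big[\langle V_\mu\rangle_{\rm gs}-\langle V_\mu\rangle\Big]_{R^\mu=0}^{R^\mu=1}\le C\max_RD.$$

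Positivity gives $\|Q^<\|_1=\sum_\mu Q^<_{\mu\mu}$, so the diagonal entries control the imaginary part as well. Integrating Eqs. (6) and (7) and using $\beta\ge1/\Delta$ proves Eq. (8). ∎

## IV. Correspondence in the thermodynamic limit

### A. Stable phases

By Theorem 1, it suffices that $D/|\Lambda|$ vanish faster than $T$. We now show that this follows from a property of the low-lying spectrum.

The family is *stable* if there are $\theta\in(0,1)$ and $\varepsilon>0$ independent of $L$, and a width $\delta=\delta_L$ with $\delta_L/|\Lambda|\to0$, with the following property. For all large $L$, all $R$, and all Hermitian $\Phi$ with $\|\Phi\|_\theta\le\varepsilon$, the eigenvalues of $H(R)+\Phi$ obey

$$E_{q+1}-E_q\ge\Delta,\qquad E_q-E_1\le\delta.\tag{14}$$

For $q=1$ we take $\delta=0$, and the condition says only that weak perturbations do not close the gap. If all $H(R)$ commute with a compact group of on-site symmetries, we require Eq. (14) only for symmetric $\Phi$. This admits phases with discrete symmetry breaking.

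Stability is a theorem in many cases [17–19]. Let $H_*$ be a finite-range, frustration-free spin Hamiltonian with a uniform gap $\gamma$ that satisfies the Local-Gap and Local-TQO conditions of Ref. [18]. For large $L$, a sufficiently weak perturbation with stretched-exponential decay leaves a gap of at least $\gamma/2$. It splits the ground level by an amount that vanishes as $L\to\infty$. Every family close enough to $H_*$ is therefore stable, which includes perturbed paramagnets and perturbed toric codes. The proof below uses only Eq. (14), and no proximity to a solvable model.

Define

$$\psi(R,\beta)=\ln\mathrm{Tr}\,e^{-\beta(H-\bar E+\delta)},\qquad
\mathcal E(R,\beta)=-\partial_\beta\psi=\langle H\rangle-\bar E+\delta\ge0.$$

For a unique ground state, $\mathcal E$ is the thermal excitation energy. We choose $\alpha\in(\theta,1)$ in Eq. (4).

**Theorem 2.** *Let the family be stable.*

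*(a) There is a constant $K$ such that $D\le K\mathcal E$ at all temperatures. Hence, for $\beta\Delta\ge1$,*

$$\eta\le C\Big(\frac{\beta\max_R\mathcal E}{|\Lambda|}+e^{-\beta\Delta}\Big).\tag{15}$$

*(b) Let $H_*$ belong to the family, or be joined to it by a stable one-parameter family with the same $q$ and $\delta$. Write $\psi_*$ for its function $\psi$. There is a constant $a\ge1$ such that, for all $R$ and $\beta$,*

$$\beta\,\mathcal E(R,\beta)\le2\Big[\psi_*\Big(\frac{\beta}{2a}\Big)-\psi_*(a\beta)\Big].\tag{16}$$

*(c) If the free energy and ground-state energy per site of $H_*$ converge as $L\to\infty$, then*

$$\lim_{T\to0}\ \limsup_{L\to\infty}\ \frac1{|\Lambda|}\int_{[0,1]^k}\big\|Q^{\rm th}-Q^{\rm gs}\big\|_1\,\mathrm d^kR=0.\tag{17}$$

The assumption in (c) holds for any translation-invariant finite-range interaction. For other systems it holds along a subsequence of sizes, because $\psi_*/|\Lambda|$ is Lipschitz in $\beta$ uniformly in $L$.

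### B. Energy controls extensive observables

To prove (a), it suffices to consider Hermitian $A$ in Eq. (4): multiply $A$ by a phase and take its Hermitian part. If a symmetry is imposed, we also average $A$ over the group. This changes neither expectation value and does not increase the norm.

The operator $A^\ell$ is Hermitian and has the same diagonal elements as $A$. It commutes with $P$, because $\ell$ vanishes on transitions across the gap. By Appendix A, $\|A^\ell\|_\theta\le C_0$. Equation (14) therefore applies to

$$H_s=H+sA^\ell,\qquad|s|\le\varepsilon/C_0.$$

Let $P_s$ project onto the lowest $q$ levels of $H_s$. It is continuous in $s$ and commutes with $P$. Thus $\mathrm{Tr}(PP_s)$ is a continuous integer-valued function, equal to $q$ at $s=0$, and so $P_s=P$.

The bound on the width now gives the operator inequality $H_s\ge\langle H_s\rangle_{\rm gs}-\delta$. Averaging in the Gibbs state of $H$, we obtain

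$$\langle H\rangle+s\langle A\rangle\ge\bar E+s\langle A\rangle_{\rm gs}-\delta.$$

The two choices $s=\pm\varepsilon/C_0$ yield $D\le(C_0/\varepsilon)\mathcal E$. Equation (15) then follows from Eq. (8).

### C. The zero-temperature limit

Move along a straight segment in $[0,1]^k$, parametrized by $s\in[0,1]$, and put $V=\partial_sH$. Part (a) gives

$$|\partial_s\psi|=\beta\big|\langle V\rangle-\langle V\rangle_{\rm gs}\big|\le\kappa\beta\mathcal E=-\kappa\beta\,\partial_\beta\psi$$

for a constant $\kappa$. For every $b>0$, it follows that $\psi(s,be^{\kappa s})$ is nonincreasing in $s$ and $\psi(s,be^{-\kappa s})$ is nondecreasing. The same argument applies to the path leading to $H_*$. Hence there is a constant $a$ with

$$\psi_*(a\beta)\le\psi(R,\beta)\le\psi_*(\beta/a).\tag{18}$$

Since $\mathcal E$ is nonincreasing in $\beta$,

$$\frac\beta2\,\mathcal E(R,\beta)\le\int_{\beta/2}^\beta\mathcal E(R,b)\,\mathrm db=\psi(R,\beta/2)-\psi(R,\beta).$$

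Together with Eq. (18), this proves (b).

Under the assumption of (c), $\psi_*/|\Lambda|$ converges to a nonincreasing function $\varphi(\beta)$. Keeping only the lowest $q$ levels and using Jensen's inequality gives $\psi_*\ge\ln q-\beta\delta$, so $\varphi\ge0$. Therefore $\varphi$ has a finite limit as $\beta\to\infty$, and

$$\varphi\Big(\frac{\beta}{2a}\Big)-\varphi(a\beta)\to0.$$

Equations (15) and (16) now prove (c). No assumption on the residual entropy was needed. ∎

One solvable point gives a rate throughout its stable phase. If $H_*$ consists of independent spins with a unique ground state, then $0\le\psi_*\le C|\Lambda|e^{-\beta\Delta}$. Thus

$$\eta\le Ce^{-c\beta}\quad\text{uniformly in }L.\tag{19}$$

If $H_*$ is the toric code, with unit cost for each violated stabilizer, then $q=4$ and $\mathrm{Tr}\,e^{-\beta H_*}\le4(1+e^{-\beta})^{2|\Lambda|}$. In this case $\eta\le C(e^{-c\beta}+\beta\delta/|\Lambda|)$.

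### D. Uhlmann number and Chern number

Let $d=2$, and suppose every $h_x$ conserves a charge $\sum_yn_y$, where each $n_y$ has integer spectrum. A uniform vector potential $R\in[0,2\pi/L]^2$ is introduced by

$$h_x(R)=e^{\mathrm iR\cdot\xi_x}h_xe^{-\mathrm iR\cdot\xi_x},\qquad\xi_x=\sum_{y\in B(x,r_0)}(y-x)\,n_y.$$

Increasing $R^\mu$ by $2\pi/L$ conjugates $H(R)$ by $\exp(2\pi\mathrm i\sum_yy_\mu n_y/L)$. The parameter space is therefore the flux torus, and $\Gamma$ is periodic on it. The many-body Chern number [22] and the many-body version of the Uhlmann number [12] are

$$\mathrm{Ch}=\frac q\pi\int\mathrm{Im}\,Q^{\rm gs}_{12}\,\mathrm d^2R,\qquad n_{\rm U}=\frac1\pi\int\mathrm{Im}\,Q^{\rm th}_{12}\,\mathrm d^2R.$$

Equations (6) and (7) do not depend on the size of the parameter domain. The flux torus has area $4\pi^2/|\Lambda|$, and $\partial_\mu^2\Gamma$ integrates to zero over it. For a gapped family and $\beta\Delta\ge1$, we obtain

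$$\Big|n_{\rm U}-\frac{\mathrm{Ch}}q\Big|\le C\Big(\frac{\beta\max_RD}{|\Lambda|}+e^{-\beta\Delta}\Big).\tag{20}$$

Now suppose that $H_*=H(0)$ is stable and satisfies the assumption of Theorem 2(c). Since $\|H(R)-H(0)\|_\theta\le C/L$, the whole family is stable for large $L$. The proofs of $D\le K\mathcal E$ and Eq. (16) apply unchanged, so

$$\lim_{T\to0}\ \limsup_{L\to\infty}\ \Big|n_{\rm U}-\frac{\mathrm{Ch}}q\Big|=0.\tag{21}$$

Table I compares the two correspondences.

**Table I.** The correspondence at fixed size and in the thermodynamic limit.

| | Ref. [2] | This work |
|---|---|---|
| Systems | Fixed finite dimension | Stable lattice phases |
| Order of limits | $T\to0$ at fixed size | $L\to\infty$, then $T\to0$ |
| Degeneracy | Excluded | Allowed |
| Parts of the QGT | Real | Real and imaginary |
| Convergence | Pointwise | Per site, in the mean on every curve or surface |
| Error bound | None given | Eq. (15), of optimal order |

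## V. Examples and implications

### A. Spin-1/2 paramagnet

Take $H(R)=(1+R)\sum_xn_x$ with $n_x=(1-\sigma^z_x)/2$, so that $\Delta=1$. The ground state does not depend on $R$, and $Q^{\rm gs}=0$. Equation (2) gives $Q^{\rm th}=-(\beta/4)\,\partial_R\sum_x\langle n_x\rangle$. Therefore

$$\eta=\frac\beta4\Big(\frac1{1+e^\beta}-\frac1{1+e^{2\beta}}\Big).$$

For $\beta\ge2$, we have $\max_R\mathcal E=|\Lambda|/(1+e^\beta)$. Both sides of Eq. (15) are then of order $\beta e^{-\beta}$, so the term $\beta\mathcal E$ is optimal up to a constant. The same holds for the term $\beta D$ in Eq. (8).

### B. A gapped chain where the limits do not commute

The Ising model with one pinned spin is a known example of an unstable gap [18]. We use it to show that Eq. (17) can fail without stability. Put two qubits, $\tau_x$ and $\sigma_x$, on each site of a ring, and let $\Pi_x=(1+\tau_x^z)/2$. For a smooth unit vector $\mathbf b(R)$, take

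$$H=\frac{1-\tau_1^z}2+\sum_x\Big[\frac{1-\tau^z_x\tau^z_{x+1}}2+\Pi_x\frac{1-\mathbf b\cdot\boldsymbol\sigma_x}2+(1-\Pi_x)\frac{1-\sigma_x^z}2\Big].$$

The terms are commuting projectors. The ground state is unique, and the gap is at least one. Let $Q^{\rm gs}_{\rm spin}$ and $Q^{\rm th}_{\rm spin}$ be the tensors of one spin in the field $\mathbf b$. In the ground state every $\Pi_x$ equals one, so $Q^{\rm gs}=LQ^{\rm gs}_{\rm spin}$.

The thermal distribution of the $\tau^z_x$ is independent of $R$. Equation (1) is additive over tensor products and averages over orthogonal sectors with fixed weights. Thus $Q^{\rm th}=\sum_x\langle\Pi_x\rangle\,Q^{\rm th}_{\rm spin}$. With $z=\tanh(\beta/2)$, the transfer matrix gives

$$\langle\tau^z_{1+j}\rangle=z\,\frac{z^j+z^{L-j}}{1+z^L}.$$

The sum over $j$ stays bounded as $L\to\infty$ at fixed $\beta$. Consequently,

$$\lim_{T\to0}\lim_{L\to\infty}\frac{Q^{\rm th}}L=\frac12Q^{\rm gs}_{\rm spin},\qquad
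\lim_{L\to\infty}\lim_{T\to0}\frac{Q^{\rm th}}L=Q^{\rm gs}_{\rm spin}.$$

In the physical order of limits, half of the metric and half of the curvature are lost despite the uniform gap.

### C. Decorated Ising model

Equation (7) suggests that a thermal phase transition can obstruct pointwise convergence. To confirm this, take $d=2$ and let $L$ be a multiple of an integer $m$. Let $\mathcal G$ be the grid formed by every $m$th horizontal and vertical lattice line, and set

$$H(R)=(1+R)\Big[\sum_{\text{bonds }xy\text{ of }\mathcal G}\frac{1-\sigma^z_x\sigma_y^z}2+\sum_{y\notin\mathcal G}\frac{1-\sigma_y^x}2\Big].\tag{22}$$

This family is gapped with $q=2$ and $\Delta=1$, and $Q^{\rm gs}=0$. Appendix B shows that, with $\delta=0$,

$$D\le C\mathcal E\le C'|\Lambda|e^{-\beta},\tag{23}$$

with constants independent of $m$. Thus $\eta\le C\beta e^{-\beta}$ uniformly in $m$ and $L$. Nevertheless, there are $\beta_m\to\infty$ such that $Q^{\rm th}/|\Lambda|$ diverges as $L\to\infty$ at $R=0$ and $\beta=\beta_m$.

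Equation (8) therefore has no pointwise version. This remains true if one also assumes $D\le K\mathcal E$, the inequality through which stability enters Theorem 2.

### D. Weakly interacting fermions

Pointwise convergence does hold when thermal correlations can be controlled. Let $H(R)=H_{\rm free}(R)+\lambda H_{\rm int}(R)$, with both terms of finite range. Suppose $H_{\rm free}$ is a hopping Hamiltonian whose one-particle spectrum stays a fixed distance from the chemical potential. Appendix C combines Eq. (6) with a theorem of De Roeck and Salmhofer [23]. For small $|\lambda|$, it gives

$$\frac1{|\Lambda|}\big\|Q^{\rm th}-Q^{\rm gs}\big\|_1+\frac D{|\Lambda|}\le C\exp\big(-c\beta^{\alpha/d}\big)\tag{24}$$

at low temperature, for every $R$ and uniformly in $L$. By Eq. (20), the limit (21) then holds for weakly interacting Chern insulators with no stability assumption.

### E. Implications

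#### 1. Physical relevance

Lengths and fluxes are integrals of the QGT, so convergence in the mean controls them. Let $\mathcal L^{\rm th}$ and $\mathcal L^{\rm gs}$ be the Bures and Fubini-Study lengths of a curve. The inequality $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$ and the Cauchy-Schwarz inequality give

$$|\mathcal L^{\rm th}-\mathcal L^{\rm gs}|\le\sqrt{\eta\,|\Lambda|}.$$

The integrals of $\mathrm{Im}\,Q_{12}$ over a surface differ by at most $\eta|\Lambda|$. In addition, the error per site exceeds $\sqrt\eta$ on at most a fraction $\sqrt\eta$ of the parameter domain.

The thermal QGT is related to measurable response functions by sum rules [5,12,20]. In the phases covered by Eq. (19), it reproduces the ground-state geometry to mean accuracy $\eta$ at temperatures of order $1/\ln(1/\eta)$, regardless of the sample size.

#### 2. Challenges beyond stable gapped phases

For a general strongly interacting model, including a fractional Chern insulator, Eq. (14) is a hypothesis that we have not verified. Our proof also does not cover critical points or gapless edges. Finally, the example of Sec. V C uses a growing unit cell. It leaves open whether a fixed translation-invariant stable family must converge pointwise. By Eq. (7), this would follow if $\beta\,\partial_\mu^2\Gamma/|\Lambda|$ tended to zero in the same order of limits.

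## VI. Conclusion

The correspondence between thermal and ground-state geometry extends to macroscopic interacting systems. In every stable gapped phase, the full QGT per site converges in the mean when the thermodynamic limit precedes the zero-temperature limit, with an error bound of optimal order. The imaginary part recovers the Berry curvature and, on the flux torus, the many-body Chern number per ground state. The fixed-size result needs only a gap. In a macroscopic system a gap can fail to suffice, and its stability under local perturbations restores the correspondence.

## Appendix A: Locality of filtered operators

Fix $\sigma$ with $1<\sigma<1/\alpha$. We choose $\ell$ in the Gevrey class of order $\sigma$, meaning $|\ell^{(n)}|\le C^{n+1}(n!)^\sigma$ for all $n\ge0$. Such cutoffs exist for every $\sigma>1$.

For $|\omega|\ge\Delta/2$ and complex $z$ with $|z-\omega|\le\Delta/4$, we have $|z|\ge|\omega|/2$. If $\beta\Delta\ge1$, we also have $|\tanh(\beta z/2)|\le\coth(1/8)$. By Cauchy's estimate, the $n$th derivatives of $\omega^{-2}$ and $(t+t^2)/2\omega^2$ are at most $Cn!(4/\Delta)^n\omega^{-2}$ in this range. The Leibniz rule then shows that each $u\in\{\ell,w,f\}$ obeys

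$$\int|u^{(n)}(\omega)|\,\mathrm d\omega\le M^{n+1}(n!)^\sigma,$$

with $M$ independent of $\beta$.

Write $u(\omega)=\int\hat u(s)e^{\mathrm i\omega s}\mathrm ds$. Integrating by parts $n=\lfloor(|s|/eM)^{1/\sigma}\rfloor$ times gives

$$|\hat u(s)|\le Ce^{-c|s|^{1/\sigma}}.\tag{A1}$$

With $\tau_s(A)=e^{\mathrm isH}Ae^{-\mathrm isH}$, the filtered operator is $A^u=\int\hat u(s)\tau_s(A)\,\mathrm ds$.

**Lemma.** *Let $0<\theta<\theta'<1/\sigma$, $u\in\{\ell,w,f\}$, and $B\in\{H,V_\mu\}$. Then*

$$\|A^u\|_\theta\le C\|A\|_{\theta'},\qquad\|[B,A]\|_\theta\le C\|A\|_{\theta'}.$$

*Proof.* Let $\tau_s^{x,r}$ be the evolution generated by the terms of $H$ supported in $B(x,r)$. We use the following standard form of the Lieb-Robinson bound, valid for spins and for even fermionic operators [24]. There is $v>0$ such that any $O$ supported in $B(x,r/2)$ obeys

$$\|\tau_s(O)-\tau_s^{x,r}(O)\|\le C(1+r)^de^{v|s|-r/2}\|O\|.\tag{A2}$$

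Assume $\|A\|_{\theta'}\le1$, and put $b_x=\sum_r(A_{x,r})^u$. Approximate $b_x$ by

$$b_x^{(r)}=\int_{|s|\le r/(4v)}\hat u(s)\,\tau_s^{x,r}\Big(\sum_{r'\le r/2}A_{x,r'}\Big)\mathrm ds,$$

which is supported in $B(x,r)$. There are three errors:

- Dropping the terms with $r'>r/2$ costs at most $Ce^{-cr^{\theta'}}$.
- Restricting the time integral costs at most $Ce^{-cr^{1/\sigma}}$, by Eq. (A1).
- Replacing the evolution costs at most $C(1+r)^de^{-r/4}$, by Eq. (A2).

Thus $\|b_x-b_x^{(r)}\|\le Ce^{-cr^{\theta'}}$. Since $b_x^{(0)}=0$, we can write

$$b_x=\sum_{r=1}^{L-1}\big(b_x^{(r)}-b_x^{(r-1)}\big)+\big(b_x-b_x^{(L-1)}\big).$$

Assign radius $L$ to the last term. The term of radius $r$ then has norm at most $Ce^{-r^\theta}$, which proves the first inequality.

For the second, at most $C(1+r)^d$ terms of $B$ overlap $B(x,r)$. Hence $[B,A_{x,r}]$ is supported in $B(x,r+2r_0)$ and has norm at most $C(1+r)^de^{-r^{\theta'}}\le Ce^{-(r+2r_0)^\theta}$. Radii above $L$ are counted as $L$. ∎

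The operators $V_\mu$ and $\partial_\mu^2H$ have finite range, so their norms are bounded for every exponent. Applying the lemma at most three times, with exponents between $\alpha$ and $1/\sigma$, proves Eq. (10). The choice $u=\ell$ and $\theta'=\alpha$ gives the bound used in Sec. IV B, which does not involve $\beta$.

## Appendix B: Details of the decorated Ising model

The Gibbs state of Eq. (22) is a mixture of product eigenstates and is invariant under reversal of all grid spins. The part of $\mathcal G$ inside any cube is connected or empty. Suppose no term of $H$ inside a cube is violated. Then the grid spins in the cube are aligned, both signs are equally likely, and the other spins point along $+x$. The conditional state on the cube is exactly that of $P/2$.

For $A$ supported in the cube, $|\langle A\rangle-\langle A\rangle_{\rm gs}|$ is thus at most $2\|A\|$ times the expected number of violated terms in the cube. Summing over cubes gives

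$$D\le2\,\mathcal E\sum_{r\ge0}(2r+1)^2e^{-r^\alpha}.$$

By the Griffiths inequality [25], a bond is violated with probability no greater than that of an isolated bond, which is at most $(1+e^\beta)^{-1}$. The same bound holds for the on-site terms. This proves Eq. (23).

At $R=0$, Eq. (2) gives $Q^{\rm th}=(\beta^2/4)\,\partial_\beta^2\ln\mathrm{Tr}\,e^{-\beta H}$. Summing over the spins between crossings yields

$$\ln\mathrm{Tr}\,e^{-\beta H}=|\Lambda|\,\zeta_m(\beta)+\ln Z_{\rm Ising}(K_m),\qquad\tanh K_m=\tanh^m(\beta/2).$$

Here $\zeta_m$ is analytic and independent of $L$, and $Z_{\rm Ising}$ refers to a square torus of side $L/m$.

Define $\beta_m$ by $\tanh^m(\beta_m/2)=\sqrt2-1$. Then $\beta_m\to\infty$, and $K_m$ takes its critical value at $\beta_m$. At this coupling, $\partial_K^2\ln Z_{\rm Ising}$ per site grows as $\ln(L/m)$ [26], while the first derivative per site is bounded. Since $\partial_\beta K_m\neq0$, the ratio $Q^{\rm th}/|\Lambda|$ diverges.

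## Appendix C: Proof of Eq. (24)

For the systems of Sec. V D and small $|\lambda|$, Ref. [23] provides a constant $\gamma>0$ with two properties, both uniform in $L$ and $\beta$. First, the ground state is unique and the gap is at least $\gamma$. Second, connected correlations in imaginary time $\tau$ decay as $e^{-\gamma\min(\tau,\beta-\tau)}$.

The prefactor in the second statement is a weighted sum of normal-ordered coefficients. For an operator $A$ on a set $S$ of sites, that sum is at most $C^{|S|}\|A\|$. For $B\in\{H,V_\mu\}$, the bound at $\tau=\beta/2$ therefore reads

$$\big|\langle e^{\beta H/2}Ae^{-\beta H/2}B\rangle-\langle A\rangle\langle B\rangle\big|\le C^{|S|}\|A\|\,e^{-\gamma\beta/2}.\tag{C1}$$

We apply Theorem 1 with $\Delta=\gamma/2$. Summing Eq. (C1) over the local terms of $V_\mu$ gives

$$\sum_{ij}\sqrt{p_ip_j}\,\big|(\hat V_\mu)_{ij}\big|^2\le C|\Lambda|e^{-\gamma\beta/2}.$$

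On the support of $\ell$, we have $p_i\le e^{\beta\Delta/2}\sqrt{p_ip_j}$ and $t^2/\omega^2\le\beta^2/4$. Thus

$$Q^<_{\mu\mu}\le C|\Lambda|\beta^2e^{-\gamma\beta/4}.\tag{C2}$$

For $B=H$, the left side of Eq. (C1) equals $|\partial_\beta\langle A\rangle|$. Integrating from $\beta$ to infinity gives

$$|\langle A\rangle-\langle A\rangle_{\rm gs}|\le C^{|S|}\|A\|e^{-\gamma\beta/2}.$$

In Eq. (4), we use this for radii $r\le c\beta^{1/d}$ with $c$ small, and the trivial bound $2\|A\|$ for larger radii. The result is $D\le C|\Lambda|\exp(-c\beta^{\alpha/d})$. Inserting this and Eq. (C2) into Eq. (6) proves Eq. (24).
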